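\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}

\title{Independence of the existence and the uniqueness\\ of algebraic closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article shows that neither half of Steinitz's theorem on algebraic closures implies the other in $\ZF$. In one model every field has an algebraic closure, yet $\Q$ has two non-isomorphic ones. In another, algebraic closures are unique whenever they exist, yet a rational function field has none. Both constructions control the cohomological obstruction to descending an algebraic closure to a symmetric model.
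\end{abstract}

\tableofcontents

\section{Introduction}

Call a field extension an algebraic closure if it is algebraic and algebraically closed. Steinitz's theorem consists of two statements:
\begin{itemize}
\item[(E)] every field has an algebraic closure;
\item[(U)] any two algebraic closures of a field $K$ are isomorphic over $K$.
\end{itemize}
They are Forms 69 and 233 in the catalogue of Howard and Rubin \cite{hr}. L\"auchli \cite{lauchli} constructed permutation models in which they fail, and neither is provable in $\ZF$ (see \cite{pincus,hodges}). Both follow from the Boolean prime ideal theorem \cite{banaschewski}.

One then asks whether either statement implies the other. As far as I know, neither implication has been decided in $\ZF$. The closest results concern set theory with atoms. Pincus showed that (U) holds in the basic Fraenkel model, where (E) fails (see \cite[Note 41]{hr}), and Banerjee \cite{banerjee} studied (U) in further permutation models. Such results do not pass to $\ZF$ through the embedding theorem of Jech and Sochor, because (E) and (U) speak about fields of every rank. The usual replacement of Fraenkel's atoms by sets of reals even destroys (U), as explained in Section~\ref{sec:linear}.

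The approach taken here comes from Sustretov's work \cite{sustretov} on the generalised imaginaries of Hrushovski \cite{hrushovski}. To decide whether a groupoid has a torsor over a base, Sustretov takes a torsor over an extension, chooses isomorphisms between its conjugates, and measures their failure to compose by a $2$-cocycle. I apply this to the groupoid of algebraic closures of a field, with the symmetry group of a forcing extension in place of the Galois group. The relation between the first cohomology group and choice was studied by Blass \cite{blass}. For the extension of group actions to algebraic extensions of fields in ordinary model theory, see Beyarslan and Kowalski \cite{bk}.

In Section~\ref{sec:exist} I arrange that the relevant quotient of the symmetry group is $\Z$. The $2$-cocycle can then always be made trivial, but in inequivalent ways. This gives a model of (E) in which $\Q$ has two non-isomorphic algebraic closures and choice fails for a family of pairs (Theorem~\ref{exist}).

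In Section~\ref{sec:unique} the symmetry group permutes some finite supports with order three. By the Artin--Schreier theorem, such a permutation cannot act non-trivially on an algebraically closed field. As in the Fraenkel model, this restricts which algebraically closed fields exist, and those that remain turn out to satisfy (U). The result is a model of (U) in which (E) fails (Theorem~\ref{unique}). Its use of generic sets of Cohen reals resembles a construction of Monro \cite{monro}.

Both proofs need a form of the theorem of Halpern and L\'evy \cite{hlevy} that keeps track of supports. The method for this is theirs; I include a proof of the required variant in Section~\ref{sec:threads}.

\section{Symmetric extensions}

\subsection{Names and supports}

Throughout, $V$ is a countable transitive model of ZFC, with the usual interpretation of the resulting consistency statements. For background on symmetric extensions see \cite[Chapter 5]{jech}.

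Let $I,J$ be disjoint countable sets, with $J$ possibly empty. Let $\Gamma$ be a group of permutations of $I\cup J$ that preserves $I$. For finite $F\subset I\cup J$, denote by $\Gamma_F$ its pointwise stabiliser. I always assume that the orbits of $\Gamma_F$ on $I\setminus F$ are infinite.

Let $\PP$ be the set of finite partial functions $I\times\omega\to2$. The \emph{column} of $p$ at $i$ is $p(i,\cdot)$. A condition is \emph{on $F$} if its non-empty columns are at points of $F$, and $p|F$ is the restriction of $p$ to these points. A generic filter $G$ adds pairwise distinct Cohen reals $a_i$, $i\in I$. The group $\Gamma$ acts on conditions and names, and $\gamma\dot a_i=\dot a_{\gamma i}$.

\begin{defn}[Symmetric model]
A name is \emph{supported by $F$} if it is fixed by $\Gamma_F$. Let $\HS$ be the class of names that hereditarily have finite supports. Put
$$
N=\{\dot x^G\mid \dot x\in\HS\},\qquad
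N_F=\{\dot x^G\mid \dot x\in\HS\text{ is supported by }F\}.
$$
\end{defn}

The class $N$ is a model of $\ZF$. A set definable in $N$ from parameters in $N_F$ belongs to $N_F$. For the same reason, a name can be modified to take a default value wherever it lacks a desired property, without enlarging its support beyond the supports of the parameters involved.

\begin{lemma}\label{restrict}
If $p$ forces a statement about names fixed by $\Gamma_F$, then so does $p|F$.
\end{lemma}

\begin{proof}
Suppose that $r\le p|F$ forces the negation. By Neumann's lemma on groups with infinite orbits, some $\gamma\in\Gamma_F$ moves the columns of $p$ outside $F$ away from those of $r$. Then $\gamma p$ forces the statement and is compatible with $r$, which is absurd.
\end{proof}

Thus finitely many hypotheses about names supported by $E$ are forced by a single condition $p_0\in G$ on $E$, and $p_0$ is fixed by $\Gamma_E$. I will work below such a condition without further mention. Equations between names will mean that equality is forced.

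\subsection{Invariant threads}\label{sec:threads}

A \emph{thread} of an inverse system is an element of its inverse limit. Index sets of inverse systems are assumed to be directed.

\begin{defn}[Full transitivity]
The group $\Gamma$ is \emph{fully transitive over $E$} if every finite partial injection of $I\setminus E$ that moves each point within its $\Gamma_E$-orbit extends to an element of $\Gamma_E$.
\end{defn}

\begin{prop}\label{thread}
Let $\Gamma$ be fully transitive over $E$. Suppose that a name in $\HS$, supported by $E$, is forced to be an inverse system $(X_\alpha)$ of non-empty finite sets. Suppose it is also forced that every index $\alpha$ and every element of every $X_\alpha$ lies in $N_{E\cup F}$ for some finite $F\subset I$. Then some name in $\HS$, supported by $E$, is forced to be a thread.
\end{prop}

\begin{proof}
Let $\dot C$ name the Boolean algebra $\varinjlim\mathcal P(X_\alpha)$. It satisfies $0\ne1$, and an ultrafilter on it determines a thread. Choose a $\Gamma_E$-invariant set $D\subset\HS$ of names for elements of $\dot C$, such that every element is forced to have a name in $D$ and every name in $D$ is supported by $E\cup F$ for a finite $F\subset I$. Write $x^1=x$ and $x^0=\neg x$.

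For $S\subset\PP\times D\times2$ put
$$
S^G=\{(\dot x^G)^\eps\mid(q,\dot x,\eps)\in S,\ q\in G\}.
$$
By Zorn's lemma in $V$, there is a maximal $\Gamma_E$-invariant $S$ for which $S^G$ is forced to have the finite intersection property. I claim that for all $p$ and $\dot x\in D$ there are $q\le p$ and $\eps$ with $(q,\dot x,\eps)\in S$. Granting this, $\{(q,\dot x)\mid(q,\dot x,1)\in S\}$ is the required name for an ultrafilter.

Suppose the claim fails for $p,\dot x$. Choose distinct $i_1,\dots,i_k\in I\setminus E$, with $k\ge1$, such that $E\cup\{i_1,\dots,i_k\}$ supports $\dot x$ and $p$ is on this set. Extending $p$, assume that its columns at $i_1,\dots,i_k$ are pairwise incompatible binary strings. Let $T_l$ be the tree of strings that extend the column at $i_l$, and let $O_l$ be the $\Gamma_E$-orbit of $i_l$.

\medskip\noindent
\ul{Step 1}: find witnesses to the failure.

Fix $\bar t\in\prod T_l$ and $\eps\in 2$. Given $e\le p|E$ on $E$, let $q$ agree with $e$ on $E$ and have column $t_l$ at $i_l$. By maximality, the orbit of $(q,\dot x,\eps)$ cannot be added to $S$. So there are $\gamma_1,\dots,\gamma_d\in\Gamma_E$, with $d\ge1$, and a condition $r$ below every $\gamma_\nu q$ with the following property. It forces that the elements $(\gamma_\nu\dot x)^\eps$, together with finitely many specified members of $S^G$, have meet $0$. We may take all columns of $r$ to be strings. Call $r$ a \emph{$(\bar t,\eps)$-witness}.

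Since $r|E\le e$, the restrictions of these witnesses to $E$ are dense below $p|E$. Take a generic $G$ containing $p$. For every $(\bar t,\eps)$ there is then a witness $r$ with $r|E\in G$.

\medskip\noindent
\ul{Step 2}: colour the product of the trees.

Work in $V[G]$. Extend $S^G$ to an ultrafilter $W$ on $C$. For distinct points $u_l\in O_l$, put $x(\bar u)=(\gamma\dot x)^G$, where $\gamma\in\Gamma_E$ sends each $i_l$ to $u_l$. Such a $\gamma$ exists by full transitivity, and the value does not depend on it. Define $\eps(\bar u)$ by $x(\bar u)^{\eps(\bar u)}\in W$.

By genericity we can choose pairwise distinct points $u(l,s,m)\in O_l$, for $s\in T_l$ and $m\in\omega$, with $s\subset a_{u(l,s,m)}$. Fix a non-principal ultrafilter $\mathcal U$ on $\omega$ and set
$$
c(\bar s)=\lim_{m_1\to\mathcal U}\cdots\lim_{m_k\to\mathcal U}
\eps\bigl(u(1,s_1,m_1),\dots,u(k,s_k,m_k)\bigr).
$$
Apply Theorem~\ref{hl} to $c$, obtaining $\bar t$ and $\eps$. Take a $(\bar t,\eps)$-witness $r$ with $r|E\in G$, and take $n$ greater than the lengths of its columns. The theorem gives finite sets $Y_l\subset T_l$ such that $c=\eps$ on $\prod Y_l$ and every string of length $n$ extending $t_l$ has an extension in $Y_l$.

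\medskip\noindent
\ul{Step 3}: move the witness into $G$.

Put $B_l=\{\gamma_1i_l,\dots,\gamma_di_l\}\subset O_l$. The column of $r$ at a point of $B_l$ extends $t_l$, so the sets $B_l$ are pairwise disjoint. For $v\in B_l$ choose $s(v)\in Y_l$ extending the column of $r$ at $v$.

Call a sequence $(s_1,m_1),\dots,(s_l,m_l)$ \emph{good} if, for all $s_{l+1}\in Y_{l+1},\dots,s_k\in Y_k$, the remaining iterated limit in the definition of $c$ equals $\eps$. The empty sequence is good. If a sequence is good and $s_{l+1}\in Y_{l+1}$, then appending $(s_{l+1},m)$ keeps it good for $\mathcal U$-almost all $m$. We can therefore choose distinct numbers $m(v)$, first for $v\in B_1$, then for $v\in B_2$, and so on, such that the map $g(v)=u(l,s(v),m(v))$, $v\in B_l$, satisfies
$$
\eps(g(v_1),\dots,g(v_k))=\eps\qquad\text{for all }\bar v\in\textstyle\prod B_l.
$$

Extend $g$ injectively to the other points of $I\setminus E$ at which $r$ has a column. By genericity this can be done within orbits, and so that $a_{g(v)}$ extends the column of $r$ at $v$. Let $\gamma\in\Gamma_E$ extend $g$. Then $\gamma r\in G$. As $S$ is invariant, the elements $((\gamma\gamma_\nu\dot x)^G)^\eps$ and finitely many members of $S^G$ have meet $0$. All of them belong to $W$, a contradiction.
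\end{proof}

\section{Descent of fields}

In this section $J=\emptyset$. Let $\dot K\in\HS$ be a name for a field, supported by $E$. Let $\dot L$ be a name for an extension of $\dot K$; it need not be symmetric. Its conjugates $\gamma\dot L$, $\gamma\in\Gamma_E$, also name extensions of $\dot K$. Suppose that we have names $\dot\varphi_\gamma$ for $K$-isomorphisms $\gamma\dot L\to\dot L$. Following Step~1 of the main cohomological theorem of \cite{sustretov}, consider
$$
\dot c(\delta,\gamma)=\dot\varphi_\delta\circ(\delta\dot\varphi_\gamma)\circ\dot\varphi_{\delta\gamma}^{-1}.
$$
This is a non-Abelian $2$-cocycle, whose values name automorphisms of $L$ over $K$.

\begin{defn}[Descent datum]
The family $(\dot\varphi_\gamma)$ is a \emph{descent datum} if $\dot c(\delta,\gamma)=\mathrm{id}$ for all $\delta,\gamma\in\Gamma_E$. In that case
$$
\gamma*\dot z=\dot\varphi_\gamma(\gamma\dot z)
$$
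defines an action of $\Gamma_E$ on names for elements of $\dot L$. A name $\dot z$ is \emph{smooth} if it is fixed in this action by $\Gamma_F$ for some finite $F\supset E$.
\end{defn}

Each $\dot\varphi_\delta$ is a $K$-isomorphism. So if $p$ forces a polynomial equation between elements $\dot z_\nu$ of $\dot L$ and elements $\dot b_\mu$ of $\dot K$, then $\delta p$ forces the same equation between the $\delta*\dot z_\nu$ and the $\delta\dot b_\mu$.

\begin{prop}\label{descent}
Fix a descent datum on $\dot L$. Let $Z$ be a set of smooth names such that every element of $\dot L$ is forced to have a name in $Z$. Then there are a name $\dot\Omega\in\HS$ for an extension of $\dot K$, supported by $E$, and a name $\dot\iota$ for a $K$-isomorphism $\dot L\to\dot\Omega$, such that
$$
\delta\bigl(\dot\iota(\dot z)\bigr)=\dot\iota(\delta*\dot z)\qquad(\dot z\in Z,\ \delta\in\Gamma_E).
$$
\end{prop}

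\begin{proof}
In $V$, choose for each $\dot z\in Z$ a finite set $F(\dot z)$ witnessing smoothness, with an enumeration. For $\gamma\in\Gamma_E$, let $[\gamma,\dot z]$ be the canonical name for the pair consisting of the ground model set $\dot z$ and the tuple $(a_{\gamma i})_{i\in F(\dot z)}$. These names belong to $\HS$, and $\delta[\gamma,\dot z]=[\delta\gamma,\dot z]$. Hence the set $X$ of their values has a name in $\HS$ supported by $E$.

If $[\gamma,\dot z]$ and $[\gamma',\dot z']$ have the same value, then $\dot z=\dot z'$ and $\gamma,\gamma'$ agree on $F(\dot z)$. In that case $\gamma*\dot z=\gamma'*\dot z$. So in $V[G]$ there is a well-defined surjection
$$
\pi:X\to L,\qquad[\gamma,\dot z]^G\mapsto(\gamma*\dot z)^G.
$$
The relation $\pi(x_1)+\pi(x_2)=\pi(x_3)$ has the name
$$
\bigl\{\bigl(p,\langle[\gamma_\nu,\dot z_\nu]\rangle_{\nu=1,2,3}\bigr)\ \bigm|\
p\Vdash\gamma_1*\dot z_1+\gamma_2*\dot z_2=\gamma_3*\dot z_3\bigr\}.
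$$
By the observation before the proposition, this name is $\Gamma_E$-invariant, and so it belongs to $\HS$. The same applies to multiplication, to the relation $\pi(x_1)=\pi(x_2)$, and to the relation $\pi(x)=b$ on $X\times K$.

Let $\Omega$ be the quotient of $X$ by the relation $\pi(x_1)=\pi(x_2)$, with the induced structure. Let $\iota$ be the inverse of the map induced by $\pi$. Then $\dot\iota(\dot z)$ is the class of $[1,\dot z]$. Its image under $\delta$ is the class of $[\delta,\dot z]$, which is $\dot\iota(\delta*\dot z)$.
\end{proof}

\begin{rem}
The isomorphism $\iota$ need not belong to $N$. However, being an algebraic closure of $K$ is a statement about finite tuples, so it is absolute between $N$ and $V[G]$. If $L$ is an algebraic closure of $K$, then $N$ recognises $\Omega$ as one.
\end{rem}

\section{The two models}

\subsection{Existence without uniqueness}\label{sec:exist}

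Let $J=\emptyset$. Let $I$ be the disjoint union of the \emph{blocks}
$$
I_{n,y}=\{(n,y)\}\times\omega\qquad(n\ge1,\ y\in\Z/n\Z).
$$
Let $H$ be the group of permutations that preserve every block. Put $\sigma(n,y,m)=(n,y+1,m)$ and $\Gamma=H\rtimes\langle\sigma\rangle$.

For finite $F$, let $n(F)$ be the least common multiple of the first coordinates of its points, with $n(\emptyset)=1$. A power of $\sigma$ preserves the blocks that meet $F$ exactly when it fixes $F$ pointwise. Therefore
$$
\Gamma_F=H_F\rtimes\langle\sigma^{n(F)}\rangle.
$$
Denote by $N$ and $N'$ the symmetric models for $\Gamma$ and $H$ respectively, so that $N\subset N'$. The group $H$ is fully transitive over every finite set. Since $J=\emptyset$, Proposition~\ref{thread} applies to every inverse system of non-empty finite sets in $N'$.

\begin{thm}\label{exist}
In $N$ every field has an algebraic closure, $\Q$ has two non-isomorphic algebraic closures, and some family of pairs has no choice function. In particular, \textup{(E)} does not imply \textup{(U)} in $\ZF$.
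\end{thm}

\begin{proof}
Let $\dot K\in\HS$ name a field and be supported by $E$. Put $\tau=\sigma^{n(E)}$.

\medskip\noindent
\ul{Step 1}: construct a closure in $N'$.

Let $R$ be the universal splitting algebra of $K$. It has generators $x_{f,l}$, for monic $f\in K[x]$ and $1\le l\le\deg f$, subject to the relations $f=\prod_l(x-x_{f,l})$. It has a $\Gamma_E$-invariant name.

Finite sets of polynomials give non-zero finite-dimensional subalgebras of $R$. Their spectra form an inverse system of non-empty finite sets, and a thread determines a prime ideal of $R$. Proposition~\ref{thread}, applied to $H$, gives an $H_E$-invariant name $\dot\m$ for such an ideal. Then $\dot L=\dot R/\dot\m$ names an algebraic closure of $\dot K$. Every element of $L$ is the class of some $x_{f,l}$, with $f$ its minimal polynomial.

\medskip\noindent
\ul{Step 2}: trivialise the cocycle.

Since $\tau$ normalises $H$ and fixes $E$, the name $\tau\dot L$ also gives an algebraic closure in $N'$ and is $H_E$-invariant. Consider the $K$-embeddings of its finite subextensions into $L$. They form an inverse system of non-empty finite sets. Proposition~\ref{thread} gives an $H_E$-invariant name $\dot\varphi$ for a $K$-embedding $\tau\dot L\to\dot L$, which is necessarily onto.

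Define $\dot\varphi_m:\tau^m\dot L\to\dot L$ for all $m\in\Z$ by
$$
\dot\varphi_0=\mathrm{id},\qquad\dot\varphi_{m+1}=\dot\varphi_m\circ\tau^m\dot\varphi.
$$
These names are $H_E$-invariant and satisfy $\dot\varphi_{m+m'}=\dot\varphi_m\circ\tau^m\dot\varphi_{m'}$. For $\gamma\in H_E\tau^m$ we have $\gamma\dot L=\tau^m\dot L$; put $\dot\varphi_\gamma=\dot\varphi_m$. As $H_E$ is normal in $\Gamma_E$, this is a descent datum.

\medskip\noindent
\ul{Step 3}: show that the roots are smooth.

Let $\dot f\in\HS$ name a monic polynomial of degree $d$ over $\dot K$, and let $F_0\supset E$ support it. Let $\dot z_l$ name the class of $x_{f,l}$ in $L$, and put $\rho=\sigma^{n(F_0)}$. The group $H_{F_0}$ fixes every $\dot z_l$, in both the ordinary and the twisted action. It also fixes every $\rho*\dot z_l$, because $\rho$ normalises it.

Since $\rho\dot f=\dot f$, both $(\dot z_l)$ and $(\rho*\dot z_l)$ list the roots of $f$ with multiplicities. By Lemma~\ref{restrict} for $H$, every generic filter contains a condition $q$ on $F_0$ such that, for some permutation $\pi$ of $\{1,\dots,d\}$,
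$$
q\Vdash\rho*\dot z_l=\dot z_{\pi(l)}\qquad(1\le l\le d).
$$
Now $\rho q=q$. Applying $\rho$ repeatedly shows that $q$ forces $\rho^m*\dot z_l=\dot z_{\pi^m(l)}$ for every $m\ge1$. Hence $\rho^{d!}*\dot z_l=\dot z_l$ is forced outright.

Add to $F_0$ a point with first coordinate $d!\,n(F_0)$, and call the result $F$. Then $\Gamma_F\subset H_{F_0}\rtimes\langle\rho^{d!}\rangle$, so each $\dot z_l$ is smooth. By Proposition~\ref{descent}, $K$ has an algebraic closure in $N$. This proves (E).

\medskip\noindent
\ul{Step 4}: twist the algebraic closure of $\Q$.

Let $\overline\Q$ be an algebraic closure of $\Q$ in $V$, and let $g\in V$ be an automorphism of it of infinite order. Take $E=\emptyset$, let $\dot L$ be the check name of $\overline\Q$, and put $\varphi_\gamma=g^m$ for $\gamma\in H\sigma^m$. This is a descent datum. Each $z\in\overline\Q$ has a finite orbit under $g$, so its check name is smooth. Let $\dot\Omega,\dot\iota$ be given by Proposition~\ref{descent}.

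Suppose that $\psi:\Omega\to\overline\Q$ is an isomorphism in $N$, with a name supported by $F$. Fix $z\in\overline\Q$ and put $z'=\psi(\iota(z))$. The names $\dot\psi$ and $\dot\iota(\check z)$ are $H_F$-invariant. So some $q\in G$ on $F$ forces $\dot\psi(\dot\iota(\check z))=\check z'$. The permutation $\sigma^{n(F)}$ fixes $q$ and $\dot\psi$. Applying it gives $\psi(\iota(g^{n(F)}z))=z'$, and so $g^{n(F)}z=z$. This holds for every $z$, contrary to the choice of $g$.

\medskip\noindent
\ul{Step 5}: exhibit the pairs.

Put $A_{n,y}=\{a_i\mid i\in I_{n,y}\}$. The canonical name of this set is $H$-invariant, and the family of all pairs $\{A_{2n,y},A_{2n,y+n}\}$ belongs to $N$. Suppose it has a choice function with a name supported by $F$, and put $n=n(F)$. The choice from $\{A_{2n,0},A_{2n,n}\}$ is decided by a condition in $G$ on $F$. But $\sigma^n$ fixes that condition and the name of the function, and interchanges the two members of the pair.
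\end{proof}

\subsection{Uniqueness and linear orders}\label{sec:linear}

The next proposition is not needed for the main theorems, but it explains the shape of the second model.

\begin{prop}[$\ZF$]\label{pairs}
Assume \textup{(U)}. Let $\mathcal A$ be a family of disjoint pairs such that $\bigcup\mathcal A$ is the image of a linearly ordered set $Y$. Then $\mathcal A$ has a choice function.
\end{prop}

\begin{proof}
The field $\Q(t_y\mid y\in Y)$ can be ordered. It therefore has a real closure in $\ZF$ \cite{sander}, and adjoining $\sqrt{-1}$ gives an algebraic closure $\Omega$.

Let $\Lambda$ consist of the finitely supported $r:Y\to\Z$ whose sum over the preimage of each pair is even. The sums of such an $r$ over the preimages of the two members of a pair have the same parity. Let $\chi(r)\in\{\pm1\}$ be the product of the corresponding signs over all pairs. The rule $t^r\mapsto\chi(r)t^r$ defines an automorphism of $K=\Q(t^r\mid r\in\Lambda)$.

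The field $\Omega$ is an algebraic closure of $K$, both through the inclusion and through its composite with this automorphism. By (U) the automorphism extends to an automorphism $\theta$ of $\Omega$. Since $\theta$ fixes $t_y^2$, we have $\theta(t_y)=\pm t_y$. Applying $\theta$ to products $t_yt_{y'}$ shows that the sign depends only on the image of $y$, and is opposite on the two members of a pair. Choose the member with positive sign.
\end{proof}

Suppose that Fraenkel's atoms are replaced by disjoint non-empty sets of reals. The pairs $\{(A,B),(B,A)\}$, for distinct such sets $A,B$, then satisfy the hypothesis of the proposition and have no choice function. So (U) fails. In the model below, the sets that play the role of atoms overlap so much that no finite tuple of reals determines one of them.

\subsection{Uniqueness without existence}\label{sec:unique}

Let $I,J$ be the two sides of the countable generic bipartite graph. Let $\Gamma$ be the group of automorphisms that preserve the sides. For finite $F$ and $u\notin F$, the $\Gamma_F$-orbit of $u$ consists of the points outside $F$ on the same side and with the same neighbours in $F$. It is infinite. There are no edges within a side, so by homogeneity $\Gamma_F$ is $k$-transitive on this orbit for every $k$, and $\Gamma$ is fully transitive over every finite set.

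Let $N$ be the symmetric model. The sets
$$
S_j=\{a_i\mid i\text{ is adjacent to }j\}\qquad(j\in J)
$$
are pairwise distinct, and $\mathcal S=\{S_j\mid j\in J\}$ belongs to $N$.

\begin{lemma}\label{remove}
Let $\dot x\in\HS$ be supported by $F$, let $u\in F$, and put $F'=F\setminus\{u\}$. Suppose that $q\in G$ is on $F$ and that
\begin{equation}\label{constant}
q\cup\gamma q\Vdash\dot x=\gamma\dot x\qquad\text{for all }\gamma\in\Gamma_{F'}.
\end{equation}
Then $\dot x^G\in N_{F'}$.
\end{lemma}

\begin{proof}
The name
$$
\{(r,\dot z)\mid r\le r_0,\ r\le\gamma q\text{ and }(r_0,\dot z)\in\gamma\dot x\text{ for some }r_0\text{ and }\gamma\in\Gamma_{F'}\}
$$
belongs to $\HS$ and is supported by $F'$. Its value is the union of those $(\gamma\dot x)^G$ for which $\gamma q\in G$. All of these equal $\dot x^G$.
\end{proof}

\begin{lemma}\label{finite}
If $Z\in N_E$ is finite, then $Z\subset N_E$.
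\end{lemma}

\begin{proof}
Let $x\in Z$, and let $F\supset E$ be minimal with $x\in N_F$. Suppose that $u\in F\setminus E$, and put $F'=F\setminus\{u\}$. Choose names $\dot Z,\dot x$ supported by $E,F$ respectively. Choose $p\in G$ on $F$ forcing $\dot x\in\dot Z$ and $|\dot Z|\le d$, where $d\geq 1$. It suffices to show that the conditions satisfying \eqref{constant} are dense among the conditions on $F$ below $p$. Then $G$ contains one, and Lemma~\ref{remove} contradicts the minimality of $F$.

Write a condition on $F$ as $(e,t)$, where $e$ is on $F'$ and $t$ is the column at $u$. If $u\in J$, then $t$ is empty throughout. Let $O$ be the $\Gamma_{F'}$-orbit of $u$. For $v\in O$ put $\dot x_v=\gamma\dot x$, where $\gamma\in\Gamma_{F'}$ sends $u$ to $v$.

Suppose that no extension of $(e_0,s_0)\le p$ on $F$ satisfies \eqref{constant}. Given such an extension $(e_{m-1},s_{m-1})$, the failure of \eqref{constant} and Lemma~\ref{restrict} yield $e_m\le e_{m-1}$ and columns $t_m,s_m\supset s_{m-1}$ with the following property for some $v\in O\setminus\{u\}$. The condition consisting of $e_m$, of $t_m$ at $u$ and of $s_m$ at $v$ forces $\dot x_u\ne\dot x_v$. By $2$-transitivity, the same holds with $(u,v)$ replaced by any pair of distinct points of $O$.

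Carry this out for $m=1,\dots,d$ and put $t_{d+1}=s_d$. Then $t_{m'}\supset s_m$ whenever $m'>m$. Choose distinct $v_1,\dots,v_{d+1}\in O$. The condition consisting of $e_d$ and of $t_m$ at each $v_m$ forces that the $\dot x_{v_m}$ are $d+1$ distinct elements of $\dot Z$. It also forces $|\dot Z|\le d$, a contradiction.
\end{proof}

\begin{prop}\label{confine}
Let $\Omega\in N_E$ be an algebraically closed field. Then every element of $\Omega$ belongs to $N_{E\cup F}$ for some finite $F\subset I$.
\end{prop}

\begin{proof}
For finite $F\supset E$, put $\Omega_F=\Omega\cap N_F$. In $V[G]$ this is a subfield of $\Omega$. The roots of a non-zero polynomial over it form a finite set in $N_F$, so $\Omega_F$ is algebraically closed by Lemma~\ref{finite}. It suffices to prove that $\Omega_F=\Omega_{F'}$ whenever $j\in(F\cap J)\setminus E$ and $F'=F\setminus\{j\}$.

Choose two further points $j_2,j_3$ in the $\Gamma_{F'}$-orbit of $j$. Choose $\gamma\in\Gamma_{F'}$ permuting $j,j_2,j_3$ cyclically, and put $F^+=F\cup\{j_2,j_3\}$. By Lemma~\ref{restrict}, a true statement about names supported by $F^+$ is forced by a condition in $G$ on $F^+$. The columns of this condition lie in $F^+\cap I\subset F'$, so it is fixed by $\gamma$. Also $\gamma$ preserves $F^+$ and fixes the name of $\Omega$. It follows that
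$$
\dot z^G\mapsto(\gamma\dot z)^G\qquad(\dot z\in\HS\text{ supported by }F^+,\ \dot z^G\in\Omega)
$$
is a well-defined automorphism of $\Omega_{F^+}$. Its cube is the identity, since $\gamma^3\in\Gamma_{F^+}$. By the Artin--Schreier theorem, an algebraically closed field has no automorphism of order three. So this automorphism is the identity.

Now let $\dot x$ be supported by $F$, with $\dot x^G\in\Omega$. Some $q\in G$ on $F'$ forces $\dot x=\gamma\dot x$. The group $\Gamma_{F'}$ fixes $q$ and is $2$-transitive on the orbit of $j$. Hence $q$ forces $\dot x=\delta\dot x$ for every $\delta\in\Gamma_{F'}$. By Lemma~\ref{remove}, $\dot x^G\in\Omega_{F'}$.
\end{proof}

\begin{thm}\label{unique}
In $N$ any two algebraic closures of a field are isomorphic over that field, but $\Q(t_S\mid S\in\mathcal S)$ has no algebraic closure. In particular, \textup{(U)} does not imply \textup{(E)} in $\ZF$.
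\end{thm}

\begin{proof}
Let $\Omega,\Omega'$ be algebraic closures of $K$ in $N$. Choose $E$ supporting names for all three fields and both embeddings. For finite $s\subset\Omega$, let $X_s$ be the set of $K$-embeddings $K(s)\to\Omega'$. These sets form an inverse system of non-empty finite sets, with a name supported by $E$.

Each index $s$, and each element of $X_s$, is definable from these data and finitely many elements of $\Omega$ and $\Omega'$. Proposition~\ref{confine} holds for every generic filter, so the hypothesis on supports in Proposition~\ref{thread} is forced. The system therefore has a thread in $N$. The thread is a $K$-embedding $\Omega\to\Omega'$, and such an embedding is onto. This proves (U).

Suppose next that $S\mapsto t_S$ is an injection of $\mathcal S$ into an algebraically closed field, and that the injection and the field belong to $N_E$. Pick $j\in J\setminus E$. By Proposition~\ref{confine}, $t_{S_j}$ lies in $N_{E\cup F}$ for a finite $F\subset I$, and hence so does $S_j$. Let $\dot x$ be a name for $S_j$ supported by $E\cup F$. Let $\dot S_j$ be the canonical name, and let $p$ force $\dot x=\dot S_j$. Enlarging $F$, assume that $p$ is on $F$. Some $\gamma\in\Gamma_{E\cup F}$ moves $j$, and then $p$ forces $\dot S_j=\dot x=\dot S_{\gamma j}$. This is impossible, since $j$ and $\gamma j$ have different neighbours. So no such injection exists, and $\Q(t_S\mid S\in\mathcal S)$ has no algebraic closure.
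\end{proof}

\appendix

\section{The Halpern--L\"auchli theorem}

This appendix states the partition theorem used in Section~\ref{sec:threads}.

\begin{thm}[\cite{hlauchli}, Theorem 1]\label{hl}
For $1\le l\le k$, let $T_l$ be the tree of finite binary strings extending a given string. Let $c:\prod T_l\to2$. Then there are $\eps\in2$ and $t_l\in T_l$ with the following property. For every sufficiently large $n$ there are finite sets $Y_l\subset T_l$ such that $c=\eps$ on $\prod Y_l$ and every string of length $n$ extending $t_l$ has an extension in $Y_l$.
\end{thm}

In the original formulation, the nodes $t_l$ lie on a fixed level of the trees but may depend on $n$. That level is finite, so one choice of nodes works for infinitely many $n$, and hence for all sufficiently large $n$.

\begin{thebibliography}{99}

\bibitem{banaschewski} B. Banaschewski. Algebraic closure without choice. \emph{Z. Math. Logik Grundlag. Math.} 38 (1992), 383--385.

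\bibitem{banerjee} A. Banerjee. Partition models, permutations of infinite sets without fixed points, and weak forms of AC. arXiv:2109.05914.

\bibitem{bk} \"O. Beyarslan and P. Kowalski. Galois actions of finitely generated groups rarely have model companions. \emph{Bull. London Math. Soc.} 56 (2024). arXiv:2210.00800.

\bibitem{blass} A. Blass. Cohomology detects failures of the axiom of choice. \emph{Trans. Amer. Math. Soc.} 279 (1983), 257--269.

\bibitem{hlauchli} J. D. Halpern and H. L\"auchli. A partition theorem. \emph{Trans. Amer. Math. Soc.} 124 (1966), 360--367.

\bibitem{hlevy} J. D. Halpern and A. L\'evy. The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I, AMS, 1971, 83--134.

\bibitem{hodges} W. Hodges. L\"auchli's algebraic closure of $\Q$. \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 289--297.

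\bibitem{hr} P. Howard and J. E. Rubin. \emph{Consequences of the Axiom of Choice}. AMS, 1998.

\bibitem{hrushovski} E. Hrushovski. Groupoids, imaginaries and internal covers. \emph{Turkish J. Math.} 36 (2012), 173--198.

\bibitem{jech} T. Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

\bibitem{lauchli} H. L\"auchli. Auswahlaxiom in der Algebra. \emph{Comment. Math. Helv.} 37 (1962), 1--18.

\bibitem{monro} G. P. Monro. Models of ZF with the same sets of sets of ordinals. \emph{Fund. Math.} 80 (1973), 105--110.

\bibitem{pincus} D. Pincus. Zermelo--Fraenkel consistency results by Fraenkel--Mostowski methods. \emph{J. Symbolic Logic} 37 (1972), 721--743.

\bibitem{sander} T. Sander. Existence and uniqueness of the real closure of an ordered field without Zorn's lemma. \emph{J. Pure Appl. Algebra} 73 (1991), 165--180.

\bibitem{sustretov} D. Sustretov. Elimination of generalised imaginaries and Galois cohomology. arXiv preprint, December 2013.

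\end{thebibliography}

\end{document}
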